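\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\por}{por}

\title[Mean porous measures via Cauchy--Schwarz]{The dimension of weakly mean
porous measures via the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shmerkin's theorem that a mean $(\alpha,\eta)$-porous
measure on $\R^d$ has packing dimension at most $d-c_d\eta\alpha^d$, and of its
extension to weakly mean porous measures. The Cauchy--Schwarz inequality and one
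induction over dyadic cubes take the place of entropy, martingales and random
translations. The proof improves the constant $c_d$, and gives a dimension drop
whenever the holes have relative mass $\e<\alpha^d$. This range of $\e$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and definitions}
A subset of $\R^d$ which has holes of relative size $\alpha$ at a proportion $\eta$
of the scales around each of its points has codimension at least a constant times
$\eta\alpha^d$. This was proved by Koskela and Rohde \cite{KR}. Porosity for measures
goes back to Eckmann, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ}. Beliaev and
Smirnov \cite{BS} stated the Koskela--Rohde bound for mean porous measures, but their
reduction to sets was shown in \cite{BJJKRSS} to fail. The bound was finally
established by Shmerkin \cite{Sh}, using local entropy averages; see
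\cite{ShSurvey,SSS} for an exposition and further uses of that method. The purpose of
this article is to give an elementary and self-contained proof.

We use the definitions of \cite{Sh}. Throughout, $\mu$ is a Borel probability measure
on $\R^d$, $B(x,r)$ is a closed ball, and $0<\alpha\le1$. For $x$ in the support of
$\mu$, $r>0$ and $\e\ge0$, put
\[
\por(\mu,x,r,\e)=\sup\left\{\beta:\ \inf_{B(y,\beta r)\subset B(x,r)}
\frac{\mu(B(y,\beta r))}{\mu(B(x,r))}\le\e\right\},
\]
and count the porous scales by
\[
P_n(x)=\#\{0\le i<n:\ \por(\mu,x,2^{-i},\e)\ge\alpha\}.
\]
The measure is \textbf{mean $(\alpha,\eta,\e)$-porous} if
$\liminf_n P_n(x)/n\ge\eta$ for $\mu$-almost every $x$. It is \textbf{mean
$(\alpha,\eta)$-porous} if this holds for every $\e>0$; when it is required only for
one small $\e$, one speaks of \textbf{weak} mean porosity. The \textbf{packing
dimension} $\dim_P\mu$ is the $\mu$-essential supremum of
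\[
\overline{\dim}(\mu,x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]

\subsection{Dimension bound for mean porous measures}
Write $\omega_d$ for the volume of the unit ball of $\R^d$.

\begin{theorem}\label{thm:main}
Every mean $(\alpha,\eta)$-porous measure $\mu$ on $\R^d$ satisfies
\[
\dim_P\mu\le d-C_d\,\eta\,\alpha^d,\qquad\text{where}\quad
C_d=\frac{\omega_d}{3\cdot 24^d\log2}.
\]
\end{theorem}

\begin{remark}\label{rem:constant}
This is \cite[Theorem 1.1]{Sh}, where the constant is
$c_d=2/(5\log2\cdot16^d\,d^{d/2})$. The unit ball contains a cube of side
$2/\sqrt d$, so $\omega_d\ge2^dd^{-d/2}$ and
\[
C_d\ge\tfrac56\left(\tfrac43\right)^dc_d>c_d\qquad\text{for all }d\ge1.
\]
\end{remark}

\subsection{Dimension bound for weakly mean porous measures}
Theorem \ref{thm:main} follows by letting $\e\to0$ in the next result.

\begin{theorem}\label{thm:general}
Let $0\le\e<\alpha^d$, and set
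\[
t_{d,\alpha}(\e)=C_d\big(\alpha^{d/2}-\e^{1/2}\big)^2.
\]
For every $\mu$, and for $\mu$-almost every $x$,
\[
\overline{\dim}(\mu,x)\le d-t_{d,\alpha}(\e)\,\liminf_{n\to\infty}\frac{P_n(x)}n.
\]
In particular, $\dim_P\mu\le d-\eta\,t_{d,\alpha}(\e)$ if $\mu$ is mean
$(\alpha,\eta,\e)$-porous.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.7]{Sh}. That theorem asserts the last inequality for
some continuous function of $\e$ which is positive for $\e<4^{-d}d^{-d/2}\alpha^d$
and exceeds $c_d\alpha^d$ for small $\e$. By Remark \ref{rem:constant}, our function,
extended by $0$ to $\e\ge\alpha^d$, has these properties. The range $\e<\alpha^d$
cannot be enlarged, since Lebesgue measure on the unit cube is mean
$(\alpha,1,\alpha^d)$-porous.
\end{remark}

The proof compares $\mu$ with Lebesgue measure through the quantity
$a(E)=(\mu(E)|E|)^{1/2}$. Splitting a set into pieces cannot increase the total value
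of $a$, and splitting off a hole decreases it by a proportion of order $\alpha^d$. The
difficulty is that dyadic cubes only see the hole about $\log(1/\alpha)$ generations
later. If the porous scales in between are discarded, a factor $\log(1/\alpha)$ is
lost. We keep them all: it suffices to subdivide those cubes which meet the boundary of
the hole or of the reference ball, and the values of $a$ on these cubes are dominated
by a geometric series which does not depend on $\alpha$.

In \cite{Sh} the same difficulty is met with a tree of cubes of unequal sizes, laws of
large numbers for entropies and Lyapunov exponents along that tree, a constrained
maximization of their quotient, and a random translation of the grid. These steps are
not needed here.

Several ingredients have earlier sources. Sums of $(\mu(Q)|Q|)^{1/2}$, and the gain in
the Cauchy--Schwarz inequality caused by a subcube of atypical mass, were used by
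Bourgain \cite{Bo} for harmonic measure; see also \cite{Az}. The closest precedent is
\cite[Lemma 3.6]{BJJKRSS}, where similar sums, weighted according to the number of
porous ancestors, are bounded by induction in order to treat $\alpha$ close to $1/2$.
Subdividing only near the hole, so as to reach the power $\alpha^d$, is the idea behind
\cite[Theorem 4.1]{KS} and the tree of \cite[\S5.1]{Sh}. Our induction turns a packing
estimate into an exponential one, in the spirit of the John--Nirenberg inequality
\cite{JN}. Finally, we pass from balls to cubes by the standard one-third trick (see
e.g.\ \cite{Ok}). No result from these papers is used without proof.

\subsection{Organization of the paper}
Section \ref{sec:notation} fixes notation. In Section \ref{sec:cubes} we state an
inequality for dyadic cubes, Theorem \ref{thm:sum}, and derive Theorem
\ref{thm:general} from it. Section \ref{sec:proof} proves the inequality. Section
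\ref{sec:remarks} contains complements which the main proof does not use.

\section{Notation and preliminaries}\label{sec:notation}

A \textbf{grid} $\DD$ is a translate of the family of half-open dyadic cubes of $\R^d$
of side at most $1$. Its cubes of side $2^{-n}$ form the \textbf{generation} $\DD_n$,
and $\DD_n(x)$ is the one containing $x$. The \textbf{children} of a cube are its
$2^d$ subcubes in the next generation.

For a bounded Borel set $E$, with Lebesgue measure $|E|$, let
\[
a(E)=\sqrt{\mu(E)\,|E|}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_j a(E_j)\le a(E)\qquad\text{if the $E_j$ are disjoint subsets of $E$.}
\end{equation}
Until the end of Section \ref{sec:proof} we fix $\mu$, $\alpha$ and
$0\le\e<\alpha^d$, and write
\begin{equation}\label{eq:constants}
\delta=\big(\alpha^{d/2}-\e^{1/2}\big)^2,\qquad
h=\frac{\omega_d\,\delta}{2\cdot4^d},\qquad
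\kappa=\frac{h}{3\cdot2^d}.
\end{equation}
Then $0<\kappa<1$ and $t_{d,\alpha}(\e)=2\kappa/(3^d\log2)$.

\section{From porous scales to porous cubes}\label{sec:cubes}

Call a cube $Q$ of side $4r$ \textbf{porous} if there are a closed ball $B$ of radius
$r$ and an open ball $H$ of radius $\alpha r$ such that
\begin{equation}\label{eq:porous}
H\subset B\subset Q\qquad\text{and}\qquad\mu(H)\le\e\,\mu(B).
\end{equation}
For a cube $R$ of a grid $\DD$, let $N(R)$ be the number of porous cubes of $\DD$ which
strictly contain $R$.

\begin{theorem}\label{thm:sum}
For every grid $\DD$, every $Q_0\in\DD_0$ and every $n\ge1$,
\[
\sum_{R\in\DD_n,\ R\subset Q_0}e^{\kappa N(R)}\,a(R)\le\frac1\kappa.
\]
\end{theorem}

We apply this to the $3^d$ grids $\DD^\tau$ obtained by translating the standard one by
$\tau\in\{0,\frac13,\frac23\}^d$.

\begin{lemma}\label{lem:grids}
If $i\ge0$ and $\por(\mu,x,2^{-i-2},\e)\ge\alpha$, then $\DD^\tau_i(x)$ is porous for
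some $\tau$.
\end{lemma}

\begin{proof}
Let $r=2^{-i-2}$ and $B=B(x,r)$. There are balls $B(y_m,\alpha_mr)\subset B$ of mass at
most $(\e+1/m)\mu(B)$ with $\alpha_m\to\alpha$, and we may assume that $y_m\to y$. Let
$H$ be the open ball with centre $y$ and radius $\alpha r$. Each point of $H$ lies in
all but finitely many of these balls, so $H\subset B$ and, by Fatou's lemma,
$\mu(H)\le\e\mu(B)$.

It remains to choose $\tau$ so that $B\subset\DD_i^\tau(x)$, which we do one coordinate
at a time. After dilation by $2^i$, the endpoints of generation $i$ in the three grids
on the line are the sets $2^ij/3+\Z$, $j=0,1,2$. These partition $\frac13\Z$, because
$2^i$ is invertible modulo $3$. The dilated projection of $B$ has length $1/2$, so it
contains at most two points of $\frac13\Z$ and misses one of the three sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Call $R\in\DD^\tau_n$ \emph{light} if $\mu(R)<n^{-4}e^{2\kappa N(R)}|R|$. In that case
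$\mu(R)\le n^{-2}e^{\kappa N(R)}a(R)$. By Theorem \ref{thm:sum}, the light cubes of
generation $n$ inside a given $Q_0\in\DD_0^\tau$ have total mass at most
$1/(\kappa n^2)$. The Borel--Cantelli lemma shows that for $\mu$-almost every $x$, and
all large $n$, none of the cubes $\DD_n^\tau(x)$ is light.

Fix such $x$ and $n$. By Lemma \ref{lem:grids},
$\sum_\tau N(\DD_n^\tau(x))\ge P_n(x)-2$, so one of the terms is at least
$3^{-d}(P_n(x)-2)$. The corresponding cube is not light and lies in
$B(x,\sqrt d\,2^{-n})$. With $t=t_{d,\alpha}(\e)=2\kappa/(3^d\log 2)$, this gives
\[
\mu\big(B(x,\sqrt d\,2^{-n})\big)\ge n^{-4}\,2^{-nd+t(P_n(x)-2)}.
\]
Hence, for $\sqrt d\,2^{-n}\le r<\sqrt d\,2^{1-n}$,
\begin{equation}\label{eq:local}
\frac{\log\mu(B(x,r))}{\log r}\le d-t\,\frac{P_n(x)}n+o(1)\qquad\text{as }n\to\infty,
\end{equation}
and the theorem follows on taking the upper limit.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:proof}

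\subsection{Two estimates for a porous cube}
Let $Q\in\DD$ be porous, let $H$ and $B$ be as in \eqref{eq:porous}, and put
$S=\partial H\cup\partial B$. The first lemma says what is gained by cutting $Q$ along
$S$. The second bounds the cost of doing so with dyadic cubes.

\begin{lemma}\label{lem:gain}
We have $a(H)+a(B\setminus H)+a(Q\setminus B)\le(1-h)\,a(Q)$.
\end{lemma}

\begin{proof}
Let $p=\alpha^d=|H|/|B|$, and write $\mu(H)=u\,\mu(B)$ with $0\le u\le\e$. Then
$a(H)+a(B\setminus H)=c\,a(B)$, where $c\in[0,1]$ is the inner product of the unit
vectors $\xi=(\sqrt p,\sqrt{1-p})$ and $\zeta=(\sqrt u,\sqrt{1-u})$. Keeping only the
first coordinate,
\[
1-c^2=\|\xi-c\,\zeta\|^2\ge(\sqrt p-c\sqrt u)^2\ge\delta.
\]
Since $\delta|B|=2h|Q|$, the Cauchy--Schwarz inequality gives
\begin{align*}
c\,a(B)+a(Q\setminus B)&\le\mu(Q)^{1/2}\big(c^2|B|+|Q\setminus B|\big)^{1/2}\\
&\le\sqrt{1-2h}\;a(Q)\le(1-h)\,a(Q).\qedhere
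\end{align*}
\end{proof}

\begin{lemma}\label{lem:cost}
The sum of $a(R)$ over all $R\in\DD$ such that $R\subsetneq Q$ and
$R\cap S\ne\varnothing$ is at most $(3\cdot2^d-1)\,a(Q)$.
\end{lemma}

\begin{proof}
Consider the $m^d$ subcubes lying $j\ge1$ generations below $Q$, where $m=2^j$. Given
$\sigma\in\{-1,1\}^d$, arrange them in diagonal rows in the direction $\sigma$. Each
row begins at one of $d$ faces of $Q$, so there are at most $dm^{d-1}$ rows. If $y'$
lies in a later cube of a row than $y$, then $\sigma_iy_i'>\sigma_iy_i$ for all $i$, as
the cubes are half-open. If moreover $y$ is in the orthant
$\{y:\sigma_i(y_i-z_i)\ge0\text{ for all }i\}$, it follows that $\|y'-z\|>\|y-z\|$.
So the part of a sphere centred at $z$ which lies in this orthant meets at most one
cube of each row.

There are two spheres and $2^d$ orthants, so $S$ meets at most
$2d\,2^dm^{d-1}\le4^dm^{d-1}$ of the cubes. Their union has volume at most
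$4^d2^{-j}|Q|$ and mass at most $\mu(Q)$. By \eqref{eq:CS}, they contribute at most
$2^{d-j/2}a(Q)$. Finally,
$\sum_{j\ge1}2^{d-j/2}=(1+\sqrt2)\,2^d\le3\cdot2^d-1$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
We only consider subcubes of $Q_0$ of generation at most $n$, and regard those of
generation $n$ as having no children. Put $F(Q)=\kappa\,a(Q)$ in generation $n$, and
define $F$ on earlier generations by
\[
F(Q)=\lambda_Q\sum_{R\text{ child of }Q}F(R),\qquad
\lambda_Q=\begin{cases}(1-\kappa)^{-1}&\text{if $Q$ is porous,}\\
1&\text{otherwise.}\end{cases}
\]
Then $F(Q_0)=\kappa\sum_R(1-\kappa)^{-N(R)}a(R)$, summed over generation $n$. As
$e^\kappa\le(1-\kappa)^{-1}$ and $a(Q_0)\le1$, it is enough to prove that
\[
F(Q)\le a(Q)\qquad\text{for all }Q.
\]
This holds in generation $n$. Let $Q$ be of an earlier generation, and assume the
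inequality for all its proper subcubes. If $Q$ is not porous, we are done by
\eqref{eq:CS}.

Suppose that $Q$ is porous, with $H$, $B$ and $S$ as above. Let $\cS$ be the family of
subcubes of $Q$ which meet $S$, including $Q$ itself, and let $\cW$ be the family of
maximal subcubes of $Q$ which miss $S$. The children of the cubes in $\cS$ are exactly
the cubes in $(\cS\setminus\{Q\})\cup\cW$. Telescoping therefore gives
\[
F(Q)=\sum_{R\in\cW}F(R)+\sum_{R\in\cS}\Delta(R),\qquad
\Delta(R):=F(R)-\sum_{R'\text{ child of }R}F(R').
\]
The cubes in $\cW$ are disjoint. Being connected, each lies in one of the sets $H$,
$B\setminus H$ and $Q\setminus B$. By the induction hypothesis, \eqref{eq:CS} and Lemma
\ref{lem:gain}, the first sum is at most $(1-h)a(Q)$.

In the second sum, $\Delta(Q)=\kappa F(Q)$. Every other $\Delta(R)$ equals
$\kappa a(R)$, $\kappa F(R)$ or $0$, and so is at most $\kappa a(R)$ by the induction
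hypothesis. Using Lemma \ref{lem:cost} and $h=3\cdot2^d\kappa$, we obtain
\begin{align*}
F(Q)&\le(1-h)\,a(Q)+\kappa F(Q)+\kappa\,(3\cdot2^d-1)\,a(Q)\\
&=\kappa F(Q)+(1-\kappa)\,a(Q).
\end{align*}
Thus $F(Q)\le a(Q)$.
\end{proof}

The proof of Theorems \ref{thm:main} and \ref{thm:general} is now complete.

\section{Further remarks}\label{sec:remarks}

\subsection{Upper mean porosity}
Taking the lower limit in \eqref{eq:local} shows that the lower local dimension of
$\mu$ is at most $d-t_{d,\alpha}(\e)\limsup_nP_n(x)/n$ at $\mu$-almost every $x$. This
is a small porosity counterpart of the bound for upper mean porous measures in
\cite{SSS}.

\subsection{The exact dyadic exponent}
Shmerkin derives his theorems from a dyadic statement, \cite[Theorem 4.1]{Sh}, whose
exponent is the root of an explicit equation. We have not needed it, but the same
induction proves it if we use H\"older's inequality and the partition of a porous cube
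from \cite[\S5.1]{Sh}.

Fix a grid $\DD$, $k\ge1$ and $0\le\e<2^{-kd}$. Call $Q\in\DD$ \textbf{$k$-porous} if
some subcube $H$, lying $k$ generations below $Q$, has $\mu(H)\le\e\mu(Q)$. Let
$N_k(R)$ count the $k$-porous cubes strictly containing $R$. Put
$W(s)=(2^d-1)\sum_{j=1}^k2^{-js}$, $w(s)=2^{-ks}$ and
\[
\Phi(s)=(1-\e)\log\frac{W(s)}{1-\e}+\e\log\frac{w(s)}{\e},
\]
where the last term is $0$ if $\e=0$.

\begin{prop}\label{prop:dyadic}
If $s\le d$ and $\Phi(s)<0$, then there is $\theta\in(0,1)$ such that, for $\mu$-almost
every $x$ and all large $n$,
\[
\mu(\DD_n(x))\ge n^{-2/\theta}\,2^{-nd+(d-s)N_k(\DD_n(x))}.
\]
\end{prop}

\begin{proof}
Write $W=W(s)$, $w=w(s)$ and
$\psi_\theta(u)=(1-u)^{1-\theta}W^\theta+u^{1-\theta}w^\theta$. At $\theta=0$, the
function $\theta\mapsto\psi_\theta(\e)$ has value $1$ and derivative $\Phi(s)<0$. Fix
$\theta\in(0,1)$ with $\psi_\theta(\e)\le1$. The function $\psi_\theta$ increases on
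$[0,w/(W+w)]$, and this interval contains $\e$ because $W/w\le2^{kd}-1$. So
$\psi_\theta\le1$ on $[0,\e]$.

Let $a_\theta(E)=\mu(E)^{1-\theta}|E|^\theta$, which satisfies \eqref{eq:CS} by
H\"older's inequality, and let $\lambda=2^{(d-s)\theta}$. Define $F$ as in Section
\ref{sec:proof}, now with $F=\lambda^{-k}a_\theta$ in generation $n$ and with the
multiplier $\lambda$ at $k$-porous cubes. We claim that $F\le a_\theta$. For
generations $n-k$ to $n$, and for the inductive step at a cube which is not $k$-porous,
this follows from \eqref{eq:CS}. If $Q$ is an earlier $k$-porous cube, with
$\mu(H)=u\mu(Q)$ and $u\le\e$, partition it into $H$ and the maximal subcubes disjoint
from $H$. There are $2^d-1$ of the latter at each depth $j=1,\dots,k$ below $Q$. Writing
$j(R)$ for the depth of a piece $R$, induction and H\"older's inequality give
\[
F(Q)\le\sum_R\lambda^{j(R)}a_\theta(R)
=|Q|^\theta\sum_R\mu(R)^{1-\theta}\,2^{-j(R)s\theta}
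\le\psi_\theta(u)\,a_\theta(Q)\le a_\theta(Q).
\]
Hence $\sum_R\lambda^{N_k(R)}a_\theta(R)\le\lambda^k$, summed over the cubes of
generation $n$ in any $Q_0\in\DD_0$. A cube violating the asserted bound has
$\mu(R)\le n^{-2}\lambda^{N_k(R)}a_\theta(R)$, and the Borel--Cantelli lemma applies as
before.
\end{proof}

The function $\Phi$ is strictly decreasing and $\Phi(0)\ge0$. Also $\Phi(d)<0$, by
$W(d)+w(d)=1$ and strict concavity of the logarithm. So $\Phi$ has a unique zero
$s(\e)<d$, which is the exponent of \cite[Theorem 4.1]{Sh}. Letting $s\downarrow s(\e)$
gives the bound of that theorem: if $\liminf_nN_k(\DD_n(x))/n\ge\eta$ almost
everywhere, then
\[
\dim_P\mu\le d-\eta\,(d-s(\e)).
\]
For its numerical part, let $\gamma=\frac25\,2^{-kd}$. Since $k\gamma\le\frac15$, we
have $e^{j\gamma}-1\le j\gamma e^{1/5}$ for $j\le k$. Together with
$(2^d-1)\sum_{j\ge1}j2^{-jd}\le2$, this yields
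\[
W(d-\gamma/\log2)\le1-2^{-kd}+2\gamma e^{1/5}<1.
\]
Thus $d-s(\e)>\gamma/\log2$ for all small $\e$.

\subsection{Constants}
Lemma \ref{lem:grids} works with any odd $m\ge3$ in place of $3$. A closed interval of
length $1/2$ contains at most $(m+1)/2$ points of $\frac1m\Z$, so each porous scale is
detected by a proportion at least $(\frac{m-1}{2m})^d$ of the $m^d$ grids. Letting
$m\to\infty$ replaces the factor $3^{-d}$ by $2^{-d}$, and so multiplies $C_d$ by
$(3/2)^d$.

If $k=\lceil\log_2(4\sqrt d/\alpha)\rceil$, then every porous cube is $k$-porous, since
the ball $H$ contains the subcube of depth $k$ in which its centre lies. Applying
Proposition \ref{prop:dyadic} to the same grids therefore also recovers the particular
function $2^{-d}(d-s(\e))$ of \cite[Remark 1.8]{Sh}.

All of these constants tend to $0$ as $d\to\infty$. We do not address Shmerkin's
question \cite[\S6.4]{Sh} of whether Theorem \ref{thm:main} holds with a constant
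independent of $d$.

\begin{thebibliography}{99}

\bibitem{Az}
J.~Azzam.
\newblock Dimension drop for harmonic measure on Ahlfors regular boundaries.
\newblock arXiv:1811.03769.

\bibitem{BJJKRSS}
D.~Beliaev, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, A.~K\"aenm\"aki, T.~Rajala,
S.~Smirnov, and V.~Suomala.
\newblock Packing dimension of mean porous measures.
\newblock {\em J. London Math. Soc.}, 80(2):514--530, 2009. arXiv:0705.2447.

\bibitem{BS}
D.~B. Beliaev and S.~K. Smirnov.
\newblock On dimension of porous measures.
\newblock {\em Math. Ann.}, 323(1):123--141, 2002.

\bibitem{Bo}
J.~Bourgain.
\newblock On the Hausdorff dimension of harmonic measure in higher dimension.
\newblock {\em Invent. Math.}, 87:477--483, 1987.

\bibitem{EJJ}
J.-P. Eckmann, E.~J\"arvenp\"a\"a, and M.~J\"arvenp\"a\"a.
\newblock Porosities and dimensions of measures.
\newblock {\em Nonlinearity}, 13(1):1--18, 2000.

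\bibitem{JN}
F.~John and L.~Nirenberg.
\newblock On functions of bounded mean oscillation.
\newblock {\em Comm. Pure Appl. Math.}, 14:415--426, 1961.

\bibitem{KS}
A.~K\"aenm\"aki and V.~Suomala.
\newblock Nonsymmetric conical upper density and $k$-porosity.
\newblock {\em Trans. Amer. Math. Soc.}, 363:1183--1195, 2011. arXiv:1701.08577.

\bibitem{KR}
P.~Koskela and S.~Rohde.
\newblock Hausdorff dimension and mean porosity.
\newblock {\em Math. Ann.}, 309(4):593--609, 1997.

\bibitem{Ok}
K.~Okikiolu.
\newblock Characterization of subsets of rectifiable curves in $\R^n$.
\newblock {\em J. London Math. Soc.}, 46:336--348, 1992.

\bibitem{SSS}
T.~Sahlsten, P.~Shmerkin, and V.~Suomala.
\newblock Dimension, entropy, and the local distribution of measures.
\newblock {\em J. London Math. Soc.}, 87:247--268, 2013. arXiv:1110.6011.

\bibitem{Sh}
P.~Shmerkin.
\newblock The dimension of weakly mean porous measures: a probabilistic approach.
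\newblock arXiv:1010.1394, 2010. (Statement numbers refer to the arXiv version.)

\bibitem{ShSurvey}
P.~Shmerkin.
\newblock Porosity, dimension, and local entropies: a survey.
\newblock arXiv:1110.5682, 2011.

\end{thebibliography}

\end{document}
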